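\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Meyniel-type theorem for Revolutionaries and Spies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Revolutionaries and Spies, $r$ revolutionaries move on a graph $G$ and try to bring $m$ of their number to a vertex that holds no spy. The spy number $\sigma(G,r,m)$ is the least number of spies who can stop them indefinitely. We prove that every graph with $n$ vertices and diameter $D$ satisfies $\sigma(G,r,m)\le \sqrt n\,\big((r/m)D\log n\big)^{O(1)}$, however large $r$ is. The factor $\sqrt n$ is best possible, already for $D=2$ and $r=2m$. Thus the analogue of Meyniel's conjecture holds, up to a polylogarithmic factor, on all graphs of polylogarithmic diameter. This includes random graphs at every density above the phase transition. The proof is information-theoretic and needs no assumption on degrees or expansion.
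\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pursuit games on graphs measure how many mobile guards are needed to protect a network from mobile intruders. For any such game, the basic extremal question is how large this number can be in terms of the size of the network. For Cops and Robbers the expected answer is given by Meyniel's conjecture~\cite{Fr}: $O(\sqrt n)$ cops should suffice on every connected graph with $n$ vertices. In this paper we study the same question when the guards face an arbitrarily large crowd.

The game of Revolutionaries and Spies is due to Beck (see~\cite{BCPWZ}). It is played with perfect information on a graph $G$. First $r$ \emph{revolutionaries} are placed on vertices, and then $s$ \emph{spies}; a vertex may hold any number of them. In every later round each revolutionary crosses at most one edge, after which each spy does the same. A vertex holding at least $m$ revolutionaries is the site of a \emph{meeting}. The spies lose if some round, the initial one included, ends with a meeting at a vertex that holds no spy. The \emph{spy number} $\sigma(G,r,m)$ is the least $s$ for which they can avoid losing forever. Throughout, we assume that $r\ge m$ and write
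$$
n=|V(G)|\ge 2, \qquad k=r/m.
$$

The spy number is at least $\min\{n,\lfloor k\rfloor\}$. This is the truth for trees, and is within one of the truth for unicyclic graphs~\cite{CSW}. Grids are considered in~\cite{HS}. To our knowledge, the only upper bounds available for general graphs are
\begin{equation}\label{eq:old}
\sigma(G,r,m)\le \min\big\{n,\; r-m+1,\; \gamma(G)\lfloor k\rfloor\big\},
\end{equation}
where $\gamma(G)$ is the domination number~\cite{BCPWZ}. If $G$ has bounded degree and $r=2m\ge n$, then all three terms are linear in $n$ or worse.

\bigskip

Mitsche and Pra\l{}at~\cite{MP} studied the game on the binomial random graph $G(n,p)$. As usual, an event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. They found the order of the spy number when $np\ge n^{1/2+\eps}$ and $p$ is bounded away from $1$. For $np=n^{\eta+o(1)}$ with $\eta<1/2$, their upper bound is $k+n^{1-\eta+o(1)}$, which approaches the trivial one as the graph becomes sparser. They asked whether the game would follow the same path as Cops and Robbers. There, the square-root bound was obtained for random graphs first up to a logarithmic factor~\cite{BKL} and then up to a constant~\cite{PW}. Very recently Erde~\cite{Erde} showed that $O(D\sqrt n\log^2 n)$ cops suffice on every graph of diameter $D$. He deduced the bound $n^{3/4+o(1)}$ for all connected graphs, and reports that Geneson obtained essentially the same bound independently.

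\bigskip

Our main result is a square-root bound for the spies. It needs no randomness in the graph. All proofs are in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph and let $V(G)=U_1\cup\dots\cup U_\ell$, where $U_i$ is contained in a ball of radius $R_i\ge1$. Then, for all $r\ge m$,
$$
\sigma(G,r,m)\le C\,k^{7/2}(\log n)^9\sum_{i=1}^{\ell}R_i^6\sqrt{|U_i|}.
$$
In particular, if $G$ is connected and has diameter $D$, then
$$
\sigma(G,r,m)\le C\,k^{7/2}D^6(\log n)^9\sqrt n .
$$
\end{theorem}

The bound depends on $r$ and $m$ only through their ratio. We have made no attempt to optimize the exponents of $k$, $D$ and $\log n$. The exponent of $n$, however, cannot be lowered.

\begin{theorem}\label{thm:lower}
For every prime power $q$ there is a graph $G$ of diameter $2$ on $n=q^2+q+1$ vertices such that $\sigma(G,2m,m)>q/4$ for $m=q(q+1)/2$.
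\end{theorem}

Hence the worst case, among games in which $D$ and $r/m$ are $n^{o(1)}$, is $n^{1/2+o(1)}$ spies. The upper bound applies to all expanders and to hypercubes, for example. For random graphs we get the following.

\begin{corollary}\label{cor:gnp}
Fix $\eps>0$ and let $G\in G(n,p)$ with $np\ge 1+\eps$. Then a.a.s., simultaneously for all $r\ge m$,
$$
\sigma(G,r,m)=O\big(k^{7/2}\sqrt n\,(\log n)^{15}\big).
$$
\end{corollary}

For bounded $k$, the spy number of a dense random graph has order $\min\{r-m+1,(\log n)/p\}$ by~\cite{MP}. Corollary~\ref{cor:gnp} shows that this formula cannot be extended to any $\eta<1/2$.

Theorem~\ref{thm:main} also applies to graphs of large diameter, provided that balls grow quickly at some scale.

\begin{corollary}\label{cor:growth}
If every ball of radius $R\ge 1$ in $G$ has at least $g$ vertices, then
$$
\sigma(G,r,m)=O\big(k^{7/2}R^6(\log n)^9\, n/\sqrt g\,\big).
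$$
\end{corollary}

We take the outline of the proof from~\cite{Erde}. One first shows, using entropy, that a single pursuer has a chance of about $n^{-1/2}$ against an opponent whose law is known. One then covers all behaviours of the opponent with many pursuers. The idea of letting the pursuer travel to his starting point during a period in which little information is revealed also appears there.

Both steps need a new argument in our game. First, the cop in~\cite{Erde} walks backwards along the robber's predicted route and meets him at a time selected by averaging. A spy has no say in the time of a meeting. Our spy instead walks forwards, imitating an independent copy of a revolutionary who is going to attend. The exponent $1/2$ comes from the symmetry between the copy and the original. The accounting is a form of the conservation law for directed information~\cite{MM}.

Second, the covering step costs a factor equal to the logarithm of the number of behaviours, and for a crowd this factor can exceed $n$. It does not help to watch a small fixed sample of revolutionaries, since the others can hold a meeting without them. We let the spies act only on short reports, sampled afresh in every round. A variant of the pinning lemma~\cite{Mon,RT} shows that these reports are informative enough, even though the revolutionaries read them too.

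\bigskip

We were not able to remove the dependence on the diameter. It remains open whether $\sigma(G,2m,m)\le n^{1/2+o(1)}$, or even $\sigma(G,2m,m)=o(n)$, for \emph{all} graphs. Our results do not improve the known bounds on the cop number.

\section{Proofs}\label{sec:proofs}

A \emph{walk} is a sequence of vertices in which consecutive terms are equal or adjacent. For a sequence $X$ we write $X_{\le t}=(X_1,\dots,X_t)$, and we define $X_{<t}$, $X_{[b,t]}$ and $X_{[b,t)}$ in the same way. The revolutionaries are numbered from $1$ to $r$.

Logarithms are natural, and all random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information, and use their standard properties freely (see~\cite{CT}). A subscript $A$, as in $\Prob_A$, $\E_A$, $H_A$ or $I_A$, means that the underlying measure is conditioned on the event $A$.

\subsection{Proof of Theorem~\ref{thm:main}}

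We begin with an inequality that will let us pass from a random revolutionary to one who attends the meeting.

\begin{lemma}\label{lem:condition}
Let $A$ be an event of probability $1/k$. Let $(X_i,F_i,C_i)$ be a finite sequence of triples of random variables such that $(F_i,C_i)$ determines $(X_j,F_j,C_j)$ for all $j<i$. Then
$$
\sum_i I_A(X_i;F_i\mid C_i)\le \log k+1+k\sum_i I(X_i;F_i\mid C_i).
$$
\end{lemma}

\begin{proof}
Write $\pi$ and $\pi_A$ for conditional mass functions under $\Prob$ and $\Prob_A$, with $\pi_A=0$ when the condition has $\Prob_A$-probability zero. Put
$$
\tau=\prod_i\frac{\pi_A(X_i\mid F_i,C_i)}{\pi(X_i\mid F_i,C_i)},
\qquad
\rho=\prod_i\frac{\pi(X_i\mid F_i,C_i)}{\pi(X_i\mid C_i)}.
$$
Given $(F_i,C_i)$, the first $i-1$ factors of $\tau$ are determined, and the $i$th has mean at most $1$ under $\Prob$. The same is true of $1/\rho$. Hence $\E[\tau]\le1$ and $\E[1/\rho]\le1$.

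Gibbs' inequality gives $H_A(X_i\mid C_i)\le-\E_A\log\pi(X_i\mid C_i)$, and so
$$
\sum_i I_A(X_i;F_i\mid C_i)\le \E_A\log\tau+\E_A\log\rho.
$$
We have $\E_A[f]\le k\,\E[f]$ for every $f\ge0$. Thus $\E_A\log\tau\le\log\E_A[\tau]\le\log k$. Moreover, $f=\log\rho+1/\rho-1$ is nonnegative and $\log\rho\le 1+f$. Therefore
$$
\E_A\log\rho\le 1+k\,\E[f]\le 1+k\,\E\log\rho=1+k\sum_i I(X_i;F_i\mid C_i). \qedhere
$$
\end{proof}

Each set of the cover will have its own spies. So fix a vertex $v_0$, an integer $R\ge1$, and a nonempty set $U$ of vertices at distance at most $R$ from $v_0$. Let $L$ be the least positive integer with $2^L\ge1+\log n$, and set
$$
T=(2^L-1)R=O(R\log n),\qquad h=\lceil 2kT\log n\rceil .
$$
Our first goal is to guard all meetings in $U$ in a single round, specified $T$ rounds in advance.

Consider the following \emph{report game} between the revolutionaries and a \emph{handler}. It has perfect information and lasts for $T$ rounds. In round $1$ the revolutionaries take any positions, and in later rounds they move as usual. After their move in round $t$, the handler files a \emph{report} $S_t$. This is a list of $hJ$ walks, for some $J\in\{0,1,\dots,hT-1\}$. Each entry must be the walk of some revolutionary during rounds $1,\dots,t$, and repetitions are allowed. Write $S=S_{\le T}$. A report is a string of fewer than $h^2T^2$ vertices, so
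\begin{equation}\label{eq:count}
S\text{ has at most }n^{h^2T^3}\text{ possible values.}
\end{equation}

An \emph{attack} is a deterministic strategy of the revolutionaries which, whatever the handler does, produces a meeting in $U$ in round $T$. After seeing $S_T$, it also names a vertex $W\in U$ that holds a meeting. The set of attacks is finite, and it is nonempty because $r\ge m$.

The \emph{random handler} acts as follows, independently in each round. He picks $J$ uniformly from $\{0,\dots,hT-1\}$. He then picks $hJ$ revolutionaries independently and uniformly, and reports their walks. In the next two lemmas, an attack is drawn from an arbitrary distribution $\alpha$ and is played against the random handler. By the \emph{play} we mean the attack, all moves and reports, and $W$. Let $Z=(Z_1,\dots,Z_T)$ be the walk of one further revolutionary, whose number is uniform and independent of the play.

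We first show that, given the reports, a typical revolutionary says almost nothing about $W$. This is the variant of the pinning lemma~\cite{Mon,RT} that we need. Sampling in blocks of size $h$ is what allows $W$ to depend on the samples.

\begin{lemma}\label{lem:pinning}
For every $\alpha$ and every $1\le t\le T$,
$$
I(W;Z_{\le t}\mid S_{\le t})\le\frac1{kT}.
$$
\end{lemma}

\begin{proof}
Let $Z^1,\dots,Z^h$ be the walks, during rounds $1,\dots,t$, of $h$ more revolutionaries. Their numbers are uniform and independent of everything else. By the chain rule,
$$
\sum_{i=0}^{h-1}I(W;Z^{i+1}\mid S_{\le t},Z^1,\dots,Z^i)\le H(W)\le\log n.
$$
Fix an $i$ whose term is at most $(\log n)/h$. Replacing $Z^{i+1}$ by $Z_{\le t}$ in that term does not change the joint law. Hence
\begin{align*}
I(W;Z_{\le t}\mid S_{\le t})
&\le I(Z^1,\dots,Z^i;Z_{\le t}\mid S_{\le t})+I(W;Z_{\le t}\mid S_{\le t},Z^1,\dots,Z^i)\\
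&\le I(Z^1,\dots,Z^h;Z_{\le t}\mid S_{\le t})+\frac{\log n}{h}.
\end{align*}

The remaining term does not involve the reaction of the revolutionaries to $S_t$. Let $e_j$ be the entropy of $Z_{\le t}$ given $S_{<t}$ and the walks, up to round $t$, of $jh$ independent uniform revolutionaries. Then $0\le e_j\le T\log n$. The report $S_t$ determines $J$, and the handler's choices in round $t$ are independent of all earlier moves and reports. It follows that
$$
I(Z^1,\dots,Z^h;Z_{\le t}\mid S_{\le t})=\frac1{hT}\sum_{j=0}^{hT-1}(e_j-e_{j+1})\le\frac{\log n}{h}.
$$
The total is at most $2(\log n)/h\le 1/(kT)$.
\end{proof}

A \emph{plan} assigns to each possible sequence of reports $s$ a walk $y_0,y_1,\dots,y_T$ with $y_0=v_0$, in such a way that $y_t$ depends only on $s_{\le t}$. There are finitely many plans. For a probability distribution $\mu$ on plans, let $\mu(s,w)$ be the probability that the walk assigned to $s$ ends at $w$. The next lemma is the main step of the proof.

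\begin{lemma}\label{lem:one_spy}
For every $\alpha$ there is a distribution $\mu$ on plans such that
$$
\E\big[-\log\mu(S,W)\big]\le\frac12\log|U|+\frac32\log k+\frac72 .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a quiet period.} For $0\le j\le L$, let
$$
a_j=T-(2^{L-j}-1)R,\qquad \delta_j=\log|U|-H(W\mid S_{\le a_j}).
$$
Then $a_0=0$, $a_L=T$ and $0\le\delta_j\le\log n$. If $\delta_{j+1}>2\delta_j+1$ held for all $j<L$, we would get $\delta_L>2^L-1\ge\log n$. So we may fix $j<L$ with
\begin{equation}\label{eq:quiet}
\delta_{j+1}\le2\delta_j+1 .
\end{equation}
Put $a=a_j$, $b=a_{j+1}$ and $B=S_{\le a}$. Note that $b-a=(T-b)+R$.

\smallskip
\emph{Step 2: an independent copy.} Among the revolutionaries at $W$ in round $T$, take the $m$ with the smallest numbers. Let $A$ be the event that the revolutionary defining $Z$ is one of them. Given the play, $A$ has probability exactly $1/k$. In particular, $A$ is independent of the play.

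Introduce a random walk $Y=(Y_1,\dots,Y_T)$ whose conditional law, given all the variables defined so far, is $\Prob_A(Z\in\cdot\mid W,B)$. It has the following properties.
\begin{enumerate}
\item[(i)] $Y_T=W$, and $(S,W,Y)$ has the same law under $\Prob$ and $\Prob_A$.
\item[(ii)] Under both measures, $Y$ is independent of $(S,Z)$ given $(W,B)$.
\item[(iii)] Under $\Prob_A$, the tuples $(W,B,Z,Y)$ and $(W,B,Y,Z)$ have the same law.
\end{enumerate}
Let $F$ be any function of $(S,Z)$ that determines $B$. By (ii), for $t>b$,
\begin{equation}\label{eq:monotone}
I_A(W;Y_t\mid F,Y_{[b,t)})=H_A(Y_t\mid F,Y_{[b,t)})-H_A(Y_t\mid W,B,Y_{[b,t)}).
\end{equation}
The last term does not depend on $F$. So the left-hand side can only decrease when more of $(S,Z)$ is included in $F$.

\smallskip
\emph{Step 3: the random plan.} The spy waits at $v_0$ through round $a$. He then draws a vertex $y_b$ from the law of $Y_b$ given $B=s_{\le a}$. This vertex is within distance $T-b$ of $U$, and so within distance $b-a$ of $v_0$. He walks there and arrives by round $b$. In each round $t>b$ he moves to a vertex $y_t$ drawn from the law of $Y_t$ given $S_{\le t}=s_{\le t}$ and $Y_{[b,t)}=y_{[b,t)}$. These moves are legal because $Y$ is a walk. If he ever has to condition on an event of probability zero, he stays where he is. Making all possible random choices in advance turns this rule into a distribution $\mu$ on plans.

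For $y=(y_b,\dots,y_T)$, let $Q(y\mid s)$ be the probability that he follows $y$ when the reports are $s$. Let $P(y\mid s,w)$ be the probability that $Y_{[b,T]}=y$ given $S=s$ and $W=w$. The latter law is supported on walks that end at $w$. Hence
$$
\mu(s,w)\ge\sum_{y:\,P(y\mid s,w)>0}P(y\mid s,w)\,\frac{Q(y\mid s)}{P(y\mid s,w)}.
$$
Apply Jensen's inequality and average over $(s,w)$. Using (i), (ii) and~\eqref{eq:monotone}, we obtain
\begin{align}
\E\big[-\log\mu(S,W)\big]
&\le H(Y_b\mid B)+\sum_{t>b}H(Y_t\mid S_{\le t},Y_{[b,t)})-H(Y_{[b,T]}\mid W,B)\notag\\
&=u+\sum_{t>b}I_A(W;Y_t\mid S_{\le t},Y_{[b,t)}),\label{eq:cost}
\end{align}
where $u=I_A(W;Y_b\mid B)$. For $t>b$, define
$$
d_t=I_A(Y_t;Z_{\le t}\mid S_{\le t},Y_{[b,t)}),\qquad
c_t=I_A(W;Y_t\mid B,Z_{[b,t]},Y_{[b,t)}).
$$
By~\eqref{eq:monotone},
\begin{equation}\label{eq:split}
I_A(W;Y_t\mid S_{\le t},Y_{[b,t)})
=d_t+I_A(W;Y_t\mid S_{\le t},Z_{\le t},Y_{[b,t)})\le d_t+c_t .
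\end{equation}

\smallskip
\emph{Step 4: symmetry.} By (iii) and then~\eqref{eq:monotone},
$$
I_A(W;Z_t\mid B,Z_{[b,t)},Y_{[b,t)})=I_A(W;Y_t\mid B,Z_{[b,t)},Y_{[b,t)})\ge c_t .
$$
Given $B$, reveal the variables in the order $Y_b,Z_b,Z_{b+1},Y_{b+1},\dots,Z_T,Y_T$. The first of them gives information $u$ about $W$. For each $t>b$, the variable $Z_t$ gives at least $c_t$, and $Y_t$ gives exactly $c_t$. The chain rule yields
\begin{equation}\label{eq:half}
u+2\sum_{t>b}c_t\le H(W\mid B)=\log|U|-\delta_j .
\end{equation}

\smallskip
\emph{Step 5: the price of not knowing who will attend.} Under the unconditioned measure, (ii) and Lemma~\ref{lem:pinning} show that, for $t>b$,
$$
I(Y_t;Z_{\le t}\mid S_{\le t},Y_{[b,t)})\le I(Y;Z_{\le t}\mid S_{\le t})\le I(W;Z_{\le t}\mid S_{\le t})\le\frac1{kT}.
$$
Apply Lemma~\ref{lem:condition} with $X_t=Y_t$, $F_t=Z_{\le t}$ and $C_t=(S_{\le t},Y_{[b,t)})$. This gives
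\begin{equation}\label{eq:leak}
\sum_{t>b}d_t\le\log k+2 .
\end{equation}
Similarly, Lemma~\ref{lem:condition} for the single triple $(W,Z_{\le b},S_{\le b})$ gives $I_A(W;Z_{\le b}\mid S_{\le b})\le\log k+2$. Using (iii), we get
\begin{equation}\label{eq:start}
\begin{split}
u=I_A(W;Z_b\mid B)&\le I_A(W;S_{\le b}\mid B)+I_A(W;Z_{\le b}\mid S_{\le b})\\
&\le\delta_{j+1}-\delta_j+\log k+2 .
\end{split}
\end{equation}
Finally, \eqref{eq:cost}--\eqref{eq:start} imply that
\begin{align*}
\E\big[-\log\mu(S,W)\big]
&\le\frac12\big(\log|U|-\delta_j\big)+\frac u2+\log k+2\\
&\le\frac12\log|U|+\frac12(\delta_{j+1}-2\delta_j)+\frac32(\log k+2),
\end{align*}
and the lemma follows from~\eqref{eq:quiet}.
\end{proof}

Next we remove both the randomness and the assumption that $\alpha$ is known. We use the minimax theorem in the following form~\cite{Sion}. If $\Phi(\alpha,\mu)$ is continuous on a product of two finite-dimensional simplices, linear in $\alpha$ and convex in $\mu$, then $\max_\alpha\min_\mu\Phi=\min_\mu\max_\alpha\Phi$.

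\begin{lemma}\label{lem:team}
There are a deterministic strategy for the handler and a family of
$$
N=O\big(k^{7/2}T^5(\log n)^3\sqrt{|U|}\,\big)
$$
plans with the following property. However the revolutionaries play the report game, every vertex of $U$ that holds a meeting in round $T$ is the end of the walk assigned to $S$ by one of these plans.
\end{lemma}

\begin{proof}
Since $T\ge R$, there is a distribution $\mu_0$ on plans under which the spy ignores the reports and walks to a uniformly random vertex of $U$. Let
$$
\Phi(\alpha,\mu)=\E\left[-\log\frac{\mu(S,W)+\mu_0(S,W)}{2}\right],
$$
where an attack drawn from $\alpha$ is played against the random handler. This function is linear in $\alpha$ and convex in $\mu$. It is continuous because $\mu_0(S,W)=1/|U|$. Put
$$
\beta=\frac{1}{70\,k^{3/2}\sqrt{|U|}} .
$$
As $2e^{7/2}<70$, Lemma~\ref{lem:one_spy} gives $\min_\mu\Phi(\alpha,\mu)\le\log(1/\beta)$ for every $\alpha$. By the minimax theorem, there is a single distribution $\nu=(\mu+\mu_0)/2$ on plans such that
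\begin{equation}\label{eq:minimax}
\E\big[-\log\nu(S,W)\big]\le\log(1/\beta)\qquad\text{for every attack.}
\end{equation}

Declare that the revolutionaries win the report game if, in round $T$, they have a meeting at some $w\in U$ with $\nu(S,w)<\beta$. Suppose that they have a winning strategy. Together with a choice of such a vertex as $W$, it is an attack for which $\nu(S,W)<\beta$ always holds. This contradicts~\eqref{eq:minimax}. The game is finite and has perfect information, so the handler has a deterministic winning strategy.

It remains to find plans that cover every pair $(s,w)$ with $\nu(s,w)\ge\beta$. Draw
$$
N=\left\lfloor\beta^{-1}(h^2T^3+1)\log n\right\rfloor+1
$$
plans independently from $\nu$. For a given pair, the probability that none of them assigns to $s$ a walk ending at $w$ is at most $e^{-\beta N}<n^{-h^2T^3-1}$. By~\eqref{eq:count} and the union bound, some choice of plans covers all such pairs. Since $h=O(kT\log n)$, the number $N$ has the stated order.
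\end{proof}

We can now return to the original game.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a team of $N$ spies standing at $v_0$. A \emph{mission} of this team lasts for $T$ consecutive rounds. The spies regard these as the rounds of a report game. In each round they observe the move of the revolutionaries and compute the report prescribed by Lemma~\ref{lem:team}. Then the $i$th spy takes the next step of the $i$th plan. In the last round of the mission, all meetings in $U$ are guarded. The team uses the following $T$ rounds to walk back to $v_0$.

With $2T$ teams working in rotation, a new mission can start in every round. To deal with the beginning of the game, the spies imagine that the revolutionaries have been standing at their initial positions for $T$ earlier rounds. They simulate the rotation from the first of these imaginary rounds, with all teams starting at $v_0$. Their initial placement is the position that the simulation prescribes for the initial round. Now every round of the real game, the initial one included, is the last round of some mission. Therefore
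$$
2TN=O\big(k^{7/2}T^6(\log n)^3\sqrt{|U|}\,\big)=O\big(k^{7/2}R^6(\log n)^9\sqrt{|U|}\,\big)
$$
spies guard all meetings in $U$ forever. Summing over $U_1,\dots,U_\ell$ proves the first bound. The second is the case $U_1=V(G)$ and $R_1=D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The revolutionaries will enlarge an unguarded group by one member in each round. This is the strategy used for dense random graphs in~\cite{MP}. We play it on the polarity graph of a projective plane.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The vertices of $G$ are the points of the projective plane over the field with $q$ elements. Two distinct points are adjacent if they are orthogonal under the standard bilinear form. For a point $v$, the set $v^\perp$ of points orthogonal to $v$ is a line, so it has $q+1$ points. Distinct points give distinct lines, and two distinct lines meet in exactly one point. A player at $v$ can move precisely to the points of $\{v\}\cup v^\perp$. In particular, $G$ has diameter $2$.

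Suppose that there are $s\le q/4$ spies. The $2m=n-1$ revolutionaries start at distinct vertices. After the spies are placed, some revolutionary is at a vertex with no spy. He forms a group of size one. All the others wait at their initial vertices until they are called.

Assume that, at the end of some round, the group has fewer than $m$ members and stands at a vertex $v$ with no spy. Call a point of $v^\perp$ \emph{blocked} if some spy can be there after one move. Each spy blocks at most two points. So the lines $z^\perp$, with $z$ blocked, cover at most $2s(q+1)\le m$ vertices. More than $m$ revolutionaries are still waiting, all at distinct vertices. Hence one of them is at a vertex $x$ that lies on none of these lines.

Choose $z\in x^\perp\cap v^\perp$. Since $x\in z^\perp$, the point $z$ is not blocked. The group and the revolutionary at $x$ move to $z$, which no spy can reach in this round. After $m-1$ such rounds there is an unguarded meeting.
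\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:gnp} and~\ref{cor:growth}}

Both statements follow quickly from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:gnp}]
If $np\ge1+\eps$, then a.a.s.\ every component of $G(n,p)$ has diameter $O(\log n)$, with a constant that depends only on $\eps$ (see~\cite{CL}). Suppose that $r_i$ revolutionaries start in the $i$th component. They can never leave it, and the spies know $r_i$ before they are placed. If $r_i<m$, the component needs no spy. Otherwise, by Theorem~\ref{thm:main} (or trivially, for an isolated vertex), it needs $O\big((r_i/m)^{7/2}\sqrt n(\log n)^{15}\big)$ spies. The claim follows because $\sum_i(r_i/m)^{7/2}\le k^{7/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Take a maximal set of vertices $v_1,\dots,v_\ell$ with pairwise distances greater than $2R$. The balls of radius $R$ around them are disjoint, so $\ell\le n/g$. By maximality, $V(G)$ can be partitioned into sets $U_i$ such that $U_i$ lies in the ball of radius $2R$ around $v_i$. The Cauchy--Schwarz inequality gives $\sum_i\sqrt{|U_i|}\le\sqrt{\ell n}\le n/\sqrt g$, and Theorem~\ref{thm:main} applies.
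\end{proof}

\end{document}
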